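# The complexity of risk-averse optimal control of random PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the worst-case work needed to solve optimal control problems for random partial differential equations whose objective is the unsmoothed conditional value-at-risk. Suppose that one realization can be solved to accuracy $\delta$ at cost $\delta^{-\rho}$. Suppose also that, at the optimal control only, the distribution function of the quantity of interest is $\kappa$-Hölder and nondegenerate at its quantile. We construct a multilevel method that allows convex control constraints and computes the control with root mean square error $\varepsilon$. Its cost is $\varepsilon^{-2}$ if $\rho<2\kappa$, $\varepsilon^{-2}|\log\varepsilon|^2$ if $\rho=2\kappa$, and $\varepsilon^{-2-2(\rho-2\kappa)/(1+\kappa)}$ if $\rho>2\kappa$. Matching lower bounds hold for all randomized algorithms that access the problem through its discretizations. If the quadrature nodes of each level are fixed in advance, the exact complexity is obtained by replacing $\rho$ with $\rho+\kappa$. In the regular case $\kappa=1$, the whole nonsmooth optimization problem thus has the multilevel Monte Carlo complexity of a single expectation.

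**Keywords.** conditional value-at-risk, multilevel Monte Carlo, selective refinement, PDE-constrained optimization under uncertainty, lower bounds

**MSC codes.** 49M41, 65C05, 65Y20, 90C15, 35R60

## 1. Introduction

This work studies the cost of solving risk-averse Optimal Control Problems (OCPs) governed by random Partial Differential Equations (PDEs). In short, the problem reads

$$\min_{u\in U_{\rm ad}} J(u):=\mathrm{CVaR}_\tau[Q(u)]+\frac\nu2\|u\|^2. \tag{1.1}$$

Here $u$ is a deterministic control, $Q(u)$ is a random quantity of interest whose evaluation requires a PDE solve, and $\mathrm{CVaR}_\tau$ is the Conditional Value-at-Risk of level $\tau$, that is, the mean of the worst $(1-\tau)$-fraction of the outcomes [14, 19].

When the CVaR is replaced by an expectation, multilevel methods are well developed. Gradient iterations with Multilevel Monte Carlo (MLMC) estimators are analyzed in [3, 15, 22], and general multilevel stochastic approximation in [6]. The smooth entropic risk was treated recently in [2]. Nobile and Vanzan [17] follow another route: they solve a family of discrete OCPs on prescribed quadrature nodes and then combine the adjoint variables. Their analysis concerns unconstrained, risk-neutral, linear-quadratic problems. They leave nonlinear state equations and risk measures open, and suggest the techniques of [10] for the unsmoothed CVaR.

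The CVaR is harder because its gradient contains the indicator function of the tail event, which spoils the decay of the level variances. For a *fixed* random variable, a remedy is to refine only the samples near the threshold [7, 10, 11]. This idea has also been applied to the quantile of a fixed loss, under the different error model of nested simulation [5].

For optimization, the closest work is that of Ganesh and Nobile [8]; see also [20] for multilevel sample average approximations. In [8], an MLMC gradient method for finite-dimensional designs is shown to converge linearly in the number of iterations, and an optimal cost is observed numerically. The proof assumes that $Q(u)$ has no atoms for any $u$, and that the objective is jointly strongly convex in the design and the threshold, with a Lipschitz gradient. These hypotheses fail for the standard tracking problem, where $Q(0)$ is deterministic. To our knowledge, the complexity of (1.1) was not known.

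We determine it here. Let $\delta^{-\rho}$ be the cost of solving one realization to accuracy $\delta$. Let $\kappa\in(0,1]$ be the Hölder exponent of the distribution function of $Q(u^\star)$ at its $\tau$-quantile, where $u^\star$ is the optimal control. Define

$$\mathcal W_{\rho,\kappa}(\varepsilon):=\begin{cases}\varepsilon^{-2},&\rho<2\kappa,\\ \varepsilon^{-2}|\log\varepsilon|^2,&\rho=2\kappa,\\ \varepsilon^{-2-\frac{2(\rho-2\kappa)}{1+\kappa}},&\rho>2\kappa.\end{cases}\tag{1.2}$$

Our results are the following.

- We give an algorithm that computes $u^\star$ and the associated value-at-risk with root mean square error $\varepsilon$ at expected cost $O(\mathcal W_{\rho,\kappa}(\varepsilon))$ (Theorem 5.2). For $\kappa=1$, this is the classical MLMC bound for one expectation [9]. No regularity is required of the law of $Q(u)$ for $u\ne u^\star$, or of its discretizations.

- No randomized algorithm does better on the class of problems satisfying our assumptions (Theorem 5.3). This includes the logarithmic factor. The threshold $\rho=2\kappa$ is sharp even for a scalar control.

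- Methods that fix the nodes of each level in advance, as in [17], have complexity $\Theta(\mathcal W_{\rho+\kappa,\kappa}(\varepsilon))$. They are therefore suboptimal exactly when $\rho\ge\kappa$, whichever quadrature formula and optimizer they use.

- The upper bound applies to the CVaR version of the model problem of [17], with control constraints and unbounded random coefficients. It extends locally to nonconvex problems, and to other risk measures (Section 6).

For the rates of linear finite elements in dimension $d$, namely $\rho=d/2$, and for $\kappa=1$, the worst-case complexities are as follows.

| | $d=1$ | $d=2$ | $d=3$ |
|---|---|---|---|
| nodes fixed in advance | $\varepsilon^{-2}$ | $\varepsilon^{-2}\log^2\varepsilon$ | $\varepsilon^{-5/2}$ |
| all algorithms | $\varepsilon^{-2}$ | $\varepsilon^{-2}$ | $\varepsilon^{-2}$ |

The main difficulty is that selective refinement is cheap only if few samples lie near the threshold. We know this at the optimum, but we need it at the iterates. For $\kappa<1$, closeness to the optimum does not suffice, because an error $\varepsilon$ in the control requires resolving the threshold on the much finer scale $\varepsilon^{2/(1+\kappa)}$. We therefore give undecided samples the weight $1/2$ and slightly damp the telescoping sum. The undecided samples of every level then produce a dissipation term in the error recursion, and this term bounds both the variance and the work.

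Several tools come from elsewhere. Selective refinement is taken from [7, 10, 11], randomized level corrections from [18], the dual averaging update from [16], and the division into stages from [12]. Our condition on the law, and the inequality (4.8) that follows from it, are variants of Tsybakov's margin condition and its standard consequence [21]. The lower bounds use Bakhvalov's method of random signs [1].

Section 2 states the problem and its discretization, and Section 3 introduces the method. Section 4 proves convergence. Section 5 establishes the upper and lower complexity bounds, and Section 6 discusses applications.

## 2. Problem formulation

Let $U$ be a separable Hilbert space, $U_{\rm ad}\subset U$ a nonempty closed convex set, $\mathcal P$ the projection onto $U_{\rm ad}$, and $(\Omega,\mathcal F,\mathbb P)$ a complete probability space. We fix $\tau\in(0,1)$ and $\nu>0$, and set $\bar\nu:=(1-\tau)\nu$. All maps are jointly measurable, and one constant $M\ge1$ bounds all the data.

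The guiding example is

$$Q(u,\omega)=\tfrac12\|A^\omega u-y_d\|_H^2,\qquad A^\omega:=\mathcal CS^\omega\mathcal B,\tag{2.1}$$

where $S^\omega$ is the solution operator of a random elliptic PDE, $\mathcal B$ is a control operator, and $\mathcal C$ is an observation operator with values in a Hilbert space $H$. The analysis uses only the following properties.

**Assumption 2.1 (Quantity of interest).** We have $\|u\|\le M$ and $Q(u)\in L^1(\Omega)$ for $u\in U_{\rm ad}$. Almost surely, $Q(\cdot,\omega)$ is convex and differentiable. There is a random variable $K\ge1$ with $\mathbb E[K^2]\le M$ such that, almost surely,

$$\|\nabla Q(u)\|^2\le K,\qquad \|\nabla Q(u)-\nabla Q(u')\|\le K\|u-u'\|\qquad\forall u,u'\in U_{\rm ad}.$$

For an integrable random variable $\xi$, it holds that [19]

$$\mathrm{CVaR}_\tau[\xi]=\min_{t\in\mathbb R}\Big\{t+\frac{1}{1-\tau}\mathbb E[(\xi-t)_+]\Big\},$$

and the minimum is attained at the value-at-risk $\inf\{t:\mathbb P(\xi\le t)\ge\tau\}$. The functional $J$ is continuous and strongly convex on $U_{\rm ad}$, so it has a unique minimizer $u^\star$. Let $t^\star$ be the value-at-risk of $Q(u^\star)$. Then $z^\star:=(u^\star,t^\star)$ minimizes the convex function

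$$F(z):=\frac{\bar\nu}2\|u\|^2+(1-\tau)t+\mathbb E[X_+],\qquad z=(u,t),\quad X:=Q(u)-t,\tag{2.2}$$

over $U_{\rm ad}\times\mathbb R$.

Put $X^\star:=Q(u^\star)-t^\star$ and $\chi^\star:=\mathbf 1_{\{X^\star>0\}}$. If $\mathbb P(X^\star=0)=0$, dominated convergence gives the directional derivatives of $F$ at $z^\star$. The necessary and sufficient optimality conditions are then

$$\mathbb E[\chi^\star]=1-\tau,\qquad u^\star=\mathcal P(w^\star),\qquad w^\star:=-\bar\nu^{-1}\mathbb E[\chi^\star\nabla Q(u^\star)].\tag{2.3}$$

In the Hilbert space $U\times\mathbb R$, we write

$$b(z):=(\bar\nu u,\,1-\tau),\qquad \gamma:=(\nabla Q(u),\,-1),$$

and denote by $\gamma^\star$ the value of $\gamma$ at $u^\star$. By (2.3), the gradient of $F$ at $z^\star$ is

$$G^\star:=b(z^\star)+\mathbb E[\chi^\star\gamma^\star]=(\bar\nu(u^\star-w^\star),\,0).$$

### 2.1. Numerical discretization

We index the discretizations by the tolerances $\delta_\ell:=4^{-\ell}$, $\ell\ge0$. On level $\ell$, a state solve and an adjoint solve return approximations $Q_\ell(u,\omega)$ of $Q(u,\omega)$ and $g_\ell(u,\omega)$ of $\nabla Q(u,\omega)$. We set $\gamma_\ell:=(g_\ell(u),-1)$.

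**Assumption 2.2 (Discretization).** For all $u\in U_{\rm ad}$ and $\ell\ge0$,

$$\mathbb P\big(|Q(u)-Q_\ell(u)|>\delta_\ell\big)\le M\delta_\ell^8,\qquad \mathbb E\|\nabla Q(u)-g_\ell(u)\|^2\le M\delta_\ell^2 .$$

The tolerance may thus be missed on rare realizations, and no a posteriori error estimator is needed.

We measure work in units in which one evaluation of $(Q_\ell,g_\ell)$ costs at most $\delta_\ell^{-\rho}$, where $\rho>0$. This includes drawing the sample and adding the result to a running sum on that level. For the remaining operations of an iteration with finest level $L$, namely the grid transfers and one projection, we charge $\delta_L^{-\rho}$. Finite elements of order $\alpha$ with a solver of linear complexity correspond to $\rho=d/\alpha$.

## 3. Selective multilevel quadrature formulae

Fix $\kappa\in(0,1]$ and a point $z=(u,t)$ of $Z:=U_{\rm ad}\times[-M,M]$.

**Approximate indicators.** To define $\chi_\ell=\chi_\ell(z,\omega)$, evaluate $Q_j(u,\omega)$ successively for $j=\lceil\ell/4\rceil,\dots,\ell$. At the first $j$ with $|Q_j(u,\omega)-t|>2\delta_j$, stop and set $\chi_\ell:=\mathbf 1_{\{Q_j(u,\omega)>t\}}$. If there is no such $j$, the sample is undecided and $\chi_\ell:=1/2$.

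**Details.** Let $\beta_\ell$ be a Bernoulli variable with mean $\delta_\ell$, independent of $\omega$. We set $Y_0:=\chi_0\gamma_0$ and

$$Y_\ell:=(\chi_\ell-\chi_{\ell-1})\gamma_\ell+\frac{\beta_\ell}{\delta_\ell}\,\chi_{\ell-1}(\gamma_\ell-\gamma_{\ell-1}),\qquad \ell\ge1.\tag{3.1}$$

Then $\mathbb E[Y_\ell]=\mathbb E[\chi_\ell\gamma_\ell]-\mathbb E[\chi_{\ell-1}\gamma_{\ell-1}]$. The gradients in (3.1) are computed only if $\chi_\ell\ne\chi_{\ell-1}$ or $\beta_\ell=1$.

**The damped sum.** Given a finest level $L$, let

$$\Sigma_L:=\sum_{\ell=0}^L\delta_\ell^{\kappa-\rho/2},\qquad \pi_\ell:=\frac{\delta_\ell^{\kappa-\rho/2}}{\Sigma_L},\qquad N:=\Sigma_L\delta_L^{-2\kappa},\qquad N_\ell:=\lceil N\delta_\ell^{\rho/2}\rceil .$$

For $\ell\le L$ we have $N\delta_\ell^{\rho/2}\ge\delta_L^{-\kappa}\ge1$, and hence $N_\ell\le2N\delta_\ell^{\rho/2}$. Define the weights

$$\lambda_\ell:=\pi_\ell\,(\delta_L/\delta_\ell)^{1+\kappa}\quad(\ell<L),\qquad \lambda_L:=1-\sum_{\ell<L}\lambda_\ell .$$

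Since $\sum_\ell\pi_\ell=1$, we have $\lambda_L\ge\pi_L$. Therefore

$$\lambda_\ell\delta_\ell^{1+\kappa}\ge\pi_\ell\delta_L^{1+\kappa}\quad(0\le\ell\le L),\qquad \sum_{\ell=0}^L\lambda_\ell\delta_\ell^{1+\kappa}\le2\delta_L^{1+\kappa}.\tag{3.2}$$

With mutually independent copies $Y_\ell^{(i)}$ of $Y_\ell$, the multilevel formula is

$$\widehat Y_L(z):=\sum_{\ell=0}^L\frac{\theta_\ell}{N_\ell}\sum_{i=1}^{N_\ell}Y_\ell^{(i)},\qquad \theta_\ell:=\sum_{j=\ell}^L\lambda_j\le1 .\tag{3.3}$$

Put $\widehat G:=b(z)+\widehat Y_L(z)$. Summation by parts gives

$$\mathbb E[\widehat G]=\sum_{\ell=0}^L\lambda_\ell G_\ell,\qquad G_\ell:=b(z)+\mathbb E[\chi_\ell\gamma_\ell].\tag{3.4}$$

Unlike in a standard telescoping sum, every level keeps a small weight in the mean.

**Algorithm 1 (Selective multilevel approximation).**

1. **Require:** a final level $\bar L$ and parameters $T>0$ and $0<\eta_0\le\min\{1,1/\bar\nu\}$.
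2. Set $w=0$ and $t=0$.
3. **For** $L=0,\dots,\bar L$, set $\eta=\eta_0\delta_L^{1-\kappa}$ and repeat the following $T_L:=\lceil T/\eta\rceil$ times.
   - Set $u=\mathcal P(w)$ and compute $(\widehat Y^u,\widehat Y^t)=\widehat Y_L(u,t)$ with new samples.
   - Replace $w$ by $(1-\eta\bar\nu)w-\eta\widehat Y^u$.
   - Replace $t$ by the projection of $t-\eta(1-\tau+\widehat Y^t)$ onto $[-M,M]$.
4. **Output:** $z^{\bar L}:=(\mathcal P(w),t)$.

For $\kappa=1$, each stage $L$ consists of a fixed number of iterations. As in [17], the control is always the projection of a linear combination of discrete adjoint variables. It is therefore discretized variationally [13] and needs no mesh of its own. On nested meshes, its load vector is assembled once per iteration and restricted to the coarser levels.

We write $e:=z-z^\star$ and $v:=u-u^\star$, and measure the error by

$$\Phi:=\tfrac12\|e\|^2+\langle w-u,v\rangle .$$

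The last term is nonnegative because $u=\mathcal P(w)$.

**Proposition 3.1.** *Suppose that (2.3) holds and $|t^\star|\le M$. The value $\Phi_+$ after one iteration satisfies*

$$\Phi_+\le(1-\eta\bar\nu)\langle w-u,v\rangle+\tfrac12\|e-\eta(\widehat G-G^\star)\|^2 .$$

*Proof.* Let $x:=v-\eta(\bar\nu v+\bar\nu w^\star+\widehat Y^u)$ be the first component of $e-\eta(\widehat G-G^\star)$. Marking updated quantities with a plus sign, we have

$$w_+-u^\star=(1-\eta\bar\nu)(w-u)+\eta\bar\nu(w^\star-u^\star)+x .$$

The variational inequality of the projection gives $\langle w-u,v_+\rangle\le\langle w-u,v\rangle$ and $\langle w^\star-u^\star,v_+\rangle\le0$. Hence

$$\begin{aligned}\tfrac12\|v_+\|^2+\langle w_+-u_+,v_+\rangle&=\langle w_+-u^\star,v_+\rangle-\tfrac12\|v_+\|^2\\&\le(1-\eta\bar\nu)\langle w-u,v\rangle+\langle x,v_+\rangle-\tfrac12\|v_+\|^2\\&\le(1-\eta\bar\nu)\langle w-u,v\rangle+\tfrac12\|x\|^2 .\end{aligned}$$

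The claim follows by adding $\frac12|t_+-t^\star|^2\le\frac12|t-t^\star-\eta(1-\tau+\widehat Y^t)|^2$. ∎

## 4. Convergence analysis

We make one assumption on the distribution of the quantity of interest near the threshold. It involves only the exact solution.

**Assumption 4.1 (Law at the optimum).** We have $|t^\star|\le M$ and, for both signs,

$$\mathbb E\big[K\mathbf 1_{\{|X^\star|\le sK\}}\big]\le Ms^\kappa\qquad\forall s>0,\tag{4.1}$$

$$\mathbb P(0<\pm X^\star\le s,\ K\le M)\ge s/M\qquad\forall s\in(0,1].\tag{4.2}$$

Condition (4.1) implies $\mathbb P(X^\star=0)=0$, so (2.3) holds. If $K$ is bounded and $Q(u^\star)$ has a density bounded above and away from zero near $t^\star$, the assumption holds with $\kappa=1$. Smaller exponents allow unbounded densities and singular laws. Proposition 6.2 gives a sufficient condition for parametric PDEs.

Assumptions 2.1, 2.2 and 4.1 are in force until the end of Section 5.1. The letters $c$ and $C$ denote positive constants that depend only on $M,\tau,\nu,\kappa,\rho$. In the next three lemmas, $z\in Z$ is arbitrary and fixed.

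**Lemma 4.2.** *For every $\ell\ge0$ there is a random variable $\bar\chi_\ell$ with $\mathbb E[K|\chi_\ell-\bar\chi_\ell|]\le C\delta_\ell$ such that, for every $\omega$, either*

$$\bar\chi_\ell=\mathbf 1_{\{X>0\}}\ \text{ and }\ |X|>\delta_\ell,\qquad\text{or}\qquad \bar\chi_\ell=\tfrac12\ \text{ and }\ |X|\le3\delta_\ell .\tag{4.3}$$

*Proof.* Let $B:=\bigcup_{j\ge\ell/4}\{|Q(u)-Q_j(u)|>\delta_j\}$. Assumption 2.2 gives $\mathbb P(B)\le2M\delta_\ell^2$, so $\mathbb E[K\mathbf 1_B]\le C\delta_\ell$ by the Cauchy–Schwarz inequality.

Outside $B$, the variable $\chi_\ell$ satisfies (4.3). Indeed, if the refinement stops at level $j$, then $X$ has the sign of $Q_j(u)-t$ and $|X|>\delta_j\ge\delta_\ell$. If the sample is undecided, then $|X|\le3\delta_\ell$. We set $\bar\chi_\ell:=\chi_\ell$ outside $B$. On $B$, we set $\bar\chi_\ell:=1/2$ if $|X|\le\delta_\ell$, and $\bar\chi_\ell:=\mathbf 1_{\{X>0\}}$ otherwise. ∎

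The analysis is organized around the quantities

$$p_\ell=p_\ell(z):=\delta_\ell^\kappa+\mathbb E\big[K|\bar\chi_\ell-\chi^\star|\big],\qquad r:=1+1/\kappa .$$

If $|X|\le\delta_\ell$, then $\bar\chi_\ell=1/2$, whereas $\chi^\star\in\{0,1\}$. Together with Lemma 4.2 and $\delta_\ell\le p_\ell$, this shows that

$$\mathbb P(|X|\le\delta_\ell)\le2p_\ell,\qquad \mathbb E\big[K|\chi_\ell-\chi^\star|\big]\le Cp_\ell .\tag{4.4}$$

Thus $p_\ell$ bounds the mass near the threshold at the current point. The next lemma shows that $p_\ell$ also appears in a coercivity estimate.

**Lemma 4.3.** *For every $\ell\ge0$,*

$$\|G_\ell-G^\star\|\le C(\|e\|+p_\ell),\tag{4.5}$$

$$\langle G_\ell-G^\star,e\rangle\ge c\big(\|e\|^2+p_\ell^r\big)-C\delta_\ell^{1+\kappa}.\tag{4.6}$$

*Proof.* Write $\delta=\delta_\ell$, $p=p_\ell$, $\Delta=\bar\chi_\ell-\chi^\star$ and $\bar G=b(z)+\mathbb E[\bar\chi_\ell\gamma]$. Since $\|\gamma\|^2\le2K$, Assumption 2.2 and Lemma 4.2 give $\|G_\ell-\bar G\|\le C\delta$. The identity

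$$\bar G-G^\star=(\bar\nu v,0)+\mathbb E[\Delta\gamma]+\mathbb E[\chi^\star(\gamma-\gamma^\star)]$$

and Assumption 2.1 then yield (4.5). We prove (4.6) in three steps, using

$$\Gamma:=\mathbb E\big[|\Delta|\,(|X|+|X^\star|)\big].$$

*Step 1: a lower bound in terms of $\Gamma$.* Convexity gives

$$\langle\nabla Q(u^\star),v\rangle\le Q(u)-Q(u^\star)\le\langle\nabla Q(u),v\rangle .$$

Since $\bar\chi_\ell$ and $\chi^\star$ are nonnegative, it follows that

$$\langle\bar G-G^\star,e\rangle\ge\bar\nu\|v\|^2+\mathbb E[\Delta(X-X^\star)].$$

By the definition of $\chi^\star$, we have $-\Delta X^\star=|\Delta||X^\star|$. If $|X|>3\delta$, then (4.3) gives $\Delta X=|\Delta||X|$. Otherwise, $\Delta X\ge-|\Delta||X|\ge|\Delta|(|X|-6\delta)$. As $\mathbb E|\Delta|\le p$, we obtain

$$\langle\bar G-G^\star,e\rangle\ge\bar\nu\|v\|^2+\Gamma-6\delta p .\tag{4.7}$$

*Step 2: $\Gamma$ controls $p$.* Let $q:=\mathbb E[K|\Delta|]$. For every $s>0$, (4.1) implies

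$$\Gamma\ge s\,\mathbb E\big[K|\Delta|\mathbf 1_{\{|X^\star|>sK\}}\big]\ge s(q-Ms^\kappa).\tag{4.8}$$

Choosing $s=(q/(2M))^{1/\kappa}$ when $q>0$ gives $\Gamma\ge cq^r$. Hence $p^r\le C(\Gamma+\delta^{1+\kappa})$.

*Step 3: $\Gamma$ controls the error in $t$.* Let $a:=|t-t^\star|\le2M$, and suppose that $a>2\sqrt M\|v\|+6\delta$. We treat the case $t>t^\star$; the other is symmetric. On the event

$$\{0<X^\star\le a/(2M),\ K\le M\}$$

we have $X-X^\star\le\sqrt M\|v\|-a<-a/2-3\delta$, and so $X<-3\delta$. On this event, therefore, $|\Delta|=1$ and $|X|+|X^\star|\ge a/2$. By (4.2), $\Gamma\ge a^2/(4M^2)$. In every case, then, $a^2\le C(\|v\|^2+\Gamma+\delta^2)$.

Steps 2 and 3 give

$$\|e\|^2+p^r\le C\big(\|v\|^2+\Gamma+\delta^{1+\kappa}\big).\tag{4.9}$$

Combining (4.7), (4.9) and $\|G_\ell-\bar G\|\le C\delta$, we find

$$\langle G_\ell-G^\star,e\rangle\ge c(\|e\|^2+p^r)-C\delta^{1+\kappa}-6\delta p-C\delta\|e\| .$$

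The exponents $r$ and $1+\kappa$ are conjugate, and $\delta^2\le\delta^{1+\kappa}$. Young's inequality therefore absorbs the last two terms. ∎

We now combine the levels. Define

$$D_L(z):=\sum_{\ell=0}^L\lambda_\ell p_\ell^r,\qquad \Lambda_L(z):=\sum_{\ell=0}^L\delta_\ell^{-\rho/2}p_\ell .$$

The first quantity is the dissipation. The second governs both the variance and the work.

**Lemma 4.4.** *For every $L\ge0$,*

$$\Lambda_L\le\Sigma_L\delta_L^{-1-\kappa}D_L,\tag{4.10}$$

$$\langle\mathbb E[\widehat G]-G^\star,e\rangle\ge c(\|e\|^2+D_L)-C\delta_L^{1+\kappa},\tag{4.11}$$

$$\mathbb E\|\widehat G-G^\star\|^2\le C\big(\|e\|^2+\delta_L^{\kappa-1}D_L\big).\tag{4.12}$$

*Proof.* Since $p_\ell^{1/\kappa}\ge\delta_\ell$, the first inequality of (3.2) gives

$$\lambda_\ell p_\ell^r\ge\lambda_\ell\delta_\ell p_\ell\ge\delta_L^{1+\kappa}\pi_\ell\delta_\ell^{-\kappa}p_\ell=\delta_L^{1+\kappa}\Sigma_L^{-1}\delta_\ell^{-\rho/2}p_\ell .$$

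Summing over $\ell$ proves (4.10). Estimate (4.11) follows from (3.4), (4.6) and the second inequality of (3.2).

For (4.12), we bound the mean and the variance separately. From $p_\ell\ge\delta_L^\kappa$ and $\kappa\le1$ we get $p_\ell^2=p_\ell^{1-1/\kappa}p_\ell^r\le\delta_L^{\kappa-1}p_\ell^r$. Jensen's inequality and (4.5) then give

$$\|\mathbb E[\widehat G]-G^\star\|^2\le C\big(\|e\|^2+\delta_L^{\kappa-1}D_L\big).$$

Next, $\|\gamma_\ell\|^2\le4K+2\|g_\ell(u)-\nabla Q(u)\|^2$ and $\mathbb E[\beta_\ell^2]=\delta_\ell$. For $\ell\ge1$, Assumption 2.2 and (4.4) yield

$$\mathbb E\|Y_\ell\|^2\le C\big(\mathbb E[K|\chi_\ell-\chi_{\ell-1}|]+\delta_\ell\big)\le C(p_\ell+p_{\ell-1}).$$

Also $\mathbb E\|Y_0\|^2\le C\le Cp_0$. By independence and (4.10),

$$\mathbb E\|\widehat G-\mathbb E[\widehat G]\|^2\le\sum_{\ell=0}^L\frac{\mathbb E\|Y_\ell\|^2}{N_\ell}\le\frac{C\Lambda_L}{N}\le C\delta_L^{\kappa-1}D_L .\qquad ∎$$

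**Theorem 4.5 (Error of the multilevel approximation).** *There are $\eta_0$ and $T$, depending only on $M,\tau,\nu,\kappa,\rho$, such that for every $L\ge0$,*

$$\mathbb E\|z^L-z^\star\|^2\le C\delta_L^{1+\kappa},\qquad \sum_{k=0}^{T_L-1}\mathbb E[D_L(z_k)]\le C\delta_L^{2\kappa}.\tag{4.13}$$

*Here $z_0,\dots,z_{T_L}=z^L$ are the iterates of stage $L$ of Algorithm 1.*

*Proof.* We take the conditional expectation given the past in Proposition 3.1 and apply (4.11) and (4.12). Since $\eta=\eta_0\delta_L^{1-\kappa}\le\eta_0$, this gives

$$\mathbb E[\Phi_+\mid\text{past}]\le\Phi-\eta\bar\nu\langle w-u,v\rangle-\eta(c-C\eta_0)(\|e\|^2+D_L)+C\eta\delta_L^{1+\kappa}.$$

Fix $\eta_0$ so small that $C\eta_0\le c/2$. There are then constants $c_*\in(0,1]$ and $C_*>0$ with

$$\mathbb E[\Phi_{k+1}]\le(1-c_*\eta)\mathbb E[\Phi_k]-c_*\eta\,\mathbb E[D_L(z_k)]+C_*\eta\delta_L^{1+\kappa}.\tag{4.14}$$

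Take $T=4/c_*$, so that $(1-c_*\eta)^{T_L}\le\exp(-4)<1/32$. Iterating (4.14) yields

$$\mathbb E[\Phi_{T_L}]\le\tfrac1{32}\mathbb E[\Phi_0]+(C_*/c_*)\,\delta_L^{1+\kappa}.$$

Initially $\Phi\le5M^2$. Let $A:=\max\{5M^2,2C_*/c_*\}$. Since $\delta_L^{1+\kappa}\le16\delta_{L+1}^{1+\kappa}$, induction shows that stage $L$ starts with $\mathbb E[\Phi_0]\le16A\delta_L^{1+\kappa}$ and ends with $\mathbb E[\Phi_{T_L}]\le A\delta_L^{1+\kappa}$. This proves the first bound.

Summing (4.14) over $k$ and using $\eta T_L\le T+1$ gives

$$c_*\eta\sum_{k<T_L}\mathbb E[D_L(z_k)]\le\big(16A+C_*(T+1)\big)\delta_L^{1+\kappa},$$

which proves the second. ∎

## 5. Complexity analysis

We call an algorithm *nonadaptive* if it selects all the pairs $(\omega,\ell)$ that it will use, possibly at random, before performing any solve. It may choose the controls adaptively. The multilevel quadrature approximation of [17] is of this type, as is any MLMC gradient method with prescribed sample sizes and iteration counts.

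### 5.1. Upper bounds

**Lemma 5.1.** *The expected work of one iteration of stage $L$ at a point $z\in Z$ is at most $C\Sigma_L^2\delta_L^{-1-3\kappa}D_L(z)$.*

*Proof.* Consider one copy of $Y_\ell$. For $\ell=0$ the work is bounded. For $\ell\ge1$ there are three contributions.

1. The initial solves for $\chi_\ell$ and $\chi_{\ell-1}$ cost at most $C\delta_\ell^{-\rho/4}$.

2. A further solve on level $j$ occurs only if $2\le j\le\ell$ and $|Q_{j-1}(u)-t|\le2\delta_{j-1}$. Since $3\delta_{j-1}\le\delta_{j-2}$, Assumption 2.2 and (4.4) bound its probability by $\mathbb P(|X|\le\delta_{j-2})+M\delta_{j-1}^8\le Cp_{j-2}$.

3. The gradients are needed with probability at most $2\mathbb E|\chi_\ell-\chi_{\ell-1}|+\delta_\ell\le C(p_\ell+p_{\ell-1})$.

The expected work for one copy is therefore at most $C(\delta_\ell^{-\rho/4}+\sum_{j\le\ell}\delta_j^{-\rho}p_j)$. Multiplying by $N_\ell\le2N\delta_\ell^{\rho/2}$ and summing over $\ell$, we obtain the bound

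$$CN\Big(\sum_{\ell=0}^L\delta_\ell^{\rho/4}+\sum_{j=0}^L\delta_j^{-\rho}p_j\sum_{\ell\ge j}\delta_\ell^{\rho/2}\Big)\le CN\Lambda_L,$$

where we used $\Lambda_L\ge p_0\ge1$. The remaining operations cost $\delta_L^{-\rho}\le N\Lambda_L$, because $N\ge\delta_L^{-\kappa-\rho/2}$ and $\Lambda_L\ge\delta_L^{\kappa-\rho/2}$. We conclude with (4.10). ∎

**Theorem 5.2 (Upper complexity bounds).** *Let Assumptions 2.1, 2.2 and 4.1 hold, and let $\varepsilon\in(0,1/2]$.*

*(i) For a suitable $\bar L$, the output $(\hat u,\hat t)$ of Algorithm 1 satisfies*

$$\mathbb E\big[\|\hat u-u^\star\|^2+|\hat t-t^\star|^2\big]\le\varepsilon^2,$$

*and the expected work is at most $C\,\mathcal W_{\rho,\kappa}(\varepsilon)$.*

*(ii) A nonadaptive algorithm achieves the same accuracy with work at most $C\,\mathcal W_{\rho+\kappa,\kappa}(\varepsilon)$.*

*Proof.* (i) Let $\bar L$ be the first level at which the error bound in (4.13) is at most $\varepsilon^2$. Then $\delta_{\bar L}^{1+\kappa}\asymp\varepsilon^2$. By Lemma 5.1 and the second bound in (4.13), stage $L$ has expected work at most $C\Sigma_L^2\delta_L^{-1-\kappa}$. Since $\Sigma_L$ increases with $L$, the total is at most $C\Sigma_{\bar L}^2\varepsilon^{-2}$. In the three cases of (1.2), $\Sigma_{\bar L}$ is of order $1$, $\bar L+1$ and $\delta_{\bar L}^{\kappa-\rho/2}$, respectively. This gives the claim.

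(ii) Run Algorithm 1 with $\rho+\kappa$ in place of $\rho$ in the definitions of Section 3. Theorem 4.5 still applies, since its proof does not involve the cost of a solve. Solve each sample of level $\ell$ on all levels $j\le\ell$. The resulting method is nonadaptive, and stage $L$ costs at most

$$CT_L\sum_{\ell=0}^LN_\ell\delta_\ell^{-\rho}\le CT_LN\Sigma_L\le C\Sigma_L^2\delta_L^{-1-\kappa}.$$

We conclude as in (i). ∎

### 5.2. Lower bounds

Let $\Omega=[0,1)$ with Lebesgue measure, and let $U_{\rm ad}$ be the unit ball of $U$. Fix $\tau,\nu,\kappa,\rho$ and $M\ge2/\tau_0$, where $\tau_0:=\min\{\tau,1-\tau\}$. An *instance* is a family $(Q,(Q_\ell,g_\ell)_{\ell\ge0})$ satisfying Assumptions 2.1, 2.2 and 4.1.

An algorithm knows these parameters and learns about the instance through queries $(\omega,\ell)$ of its choice. A query costs $\delta_\ell^{-\rho}$ and discloses the entire maps $Q_\ell(\cdot,\omega)$ and $g_\ell(\cdot,\omega)$. Randomization and all other computations are free. The model thus allows any quadrature formula, any importance sampling scheme and any optimizer.

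**Theorem 5.3 (Lower complexity bounds).** *Suppose that, on every instance, an algorithm terminates almost surely, has expected work at most $W$, and returns $\hat u$ with $\mathbb E\|\hat u-u^\star\|^2\le\varepsilon^2$. Set $\bar\rho:=\rho+\kappa$ if the algorithm is nonadaptive, and $\bar\rho:=\rho$ otherwise. If $U$ is infinite-dimensional, then for all sufficiently small $\varepsilon$,*

$$W\ge c\,\mathcal W_{\bar\rho,\kappa}(\varepsilon).$$

*If $U=\mathbb R$, the same bound holds for $\bar\rho\le2\kappa$, and $W\ge c\,\varepsilon^{-2-(\bar\rho-2\kappa)}$ for $\bar\rho>2\kappa$.*

The proof hides independent signs below the resolution of the coarse levels. Let $I$ be a finite set. To each $i\in I$ assign a level $\ell_i$, a mass $m_i>0$ and a unit vector $f_i\in U$, such that for some $a>0$,

$$m_i=a\,\delta_{\ell_i}^{-\bar\rho/2},\qquad \sum_{i:\ \ell_i=\ell}m_i\le b_0\delta_\ell^\kappa\quad\forall\ell,\qquad b_0:=\tfrac12\tau_0(1-4^{-\kappa}).\tag{5.1}$$

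Then $\bar m:=\sum_im_i\le\tau_0/2$. Partition $\Omega$ into intervals $\Omega_i^\pm$ of length $m_i$ and two further intervals of lengths $1-\tau-\bar m$ and $\tau-\bar m$. We call $\Omega_i^+\cup\Omega_i^-$ the cell $i$.

On the two further intervals, let $Q$ be independent of $u$ and uniformly distributed on $(0,1)$ and on $(-1,0)$, respectively. Given $\sigma\in\{-1,1\}^I$, set

$$Q(u,\omega):=\pm\big(\langle f_i,u\rangle+\sigma_i\delta_{\ell_i}\big),\qquad\omega\in\Omega_i^\pm .$$

Let $g_\ell:=\nabla Q$. Let $Q_\ell:=Q$, except that on cell $i$ the term $\sigma_i\delta_{\ell_i}$ is omitted when $\ell\le\ell_i$. Assumptions 2.1 and 2.2 hold with $K=1$.

Define

$$u_\sigma:=-\bar\nu^{-1}\sum_{i\in I}\sigma_im_if_i,\qquad \mathcal V:=\sum_{i\in I}m_i^2 .$$

We call $\sigma$ *good* if $\|u_\sigma\|\le1$ and $|\langle f_i,u_\sigma\rangle|\le\delta_{\ell_i}/2$ for all $i$.

**Lemma 5.4.** *Suppose that (5.1) holds, that $\mathcal V\ge192\bar\nu^2\varepsilon^2$, and that a uniformly distributed $\sigma$ is good with probability at least $47/48$. Then $W\ge c\,\mathcal V/a^2$.*

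*Proof. Step 1: good signs define instances.* If $\sigma$ is good, $Q(u_\sigma)$ has sign $\pm\sigma_i$ on $\Omega_i^\pm$, and modulus at least $\delta_{\ell_i}/2$ there. Hence

$$\mathbb P(Q(u_\sigma)>0)=1-\tau,\qquad \mathbb E\big[\mathbf 1_{\{Q(u_\sigma)>0\}}\nabla Q\big]=-\bar\nu u_\sigma .$$

Thus $(u_\sigma,0)$ satisfies (2.3), and $z^\star=(u_\sigma,0)$. For $0<s\le1$,

$$\mathbb P(|X^\star|\le s)\le s+2b_0\sum_{\ell:\ \delta_\ell\le2s}\delta_\ell^\kappa\le2s^\kappa,\qquad \mathbb P(0<\pm X^\star\le s)\ge\tau_0s/2 .$$

So Assumption 4.1 holds. All these properties are preserved by cyclic shifts of $\Omega$. We draw $\sigma$ and the shift uniformly and independently.

*Step 2: the information obtained.* Say that cell $i$ is *exposed* if the algorithm queries one of its points on a level greater than $\ell_i$. Let $R$ be the set of exposed cells and $\mathcal V_R:=\sum_{i\in R}m_i^2$. We claim that

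$$\mathbb E\big[\mathcal V_R\mathbf 1_{\{\sigma\text{ good}\}}\big]\le Ca^2W.\tag{5.2}$$

If $\bar\rho=\rho$, exposing cell $i$ takes a separate query of cost at least $\delta_{\ell_i}^{-\rho}=m_i^2/a^2$, which proves (5.2).

If the algorithm is nonadaptive, its queries are independent of the shift. A query of level $k$ then falls into a cell of level $\ell$ with probability at most $2b_0\delta_\ell^\kappa$. Its expected contribution to $\mathcal V_R$ is at most

$$\sum_{\ell<k}2b_0\delta_\ell^\kappa\,a^2\delta_\ell^{-\rho-\kappa}\le Ca^2\delta_k^{-\rho}.$$

Summing over the queries proves (5.2) in this case too.

*Step 3: the remaining error.* Condition on the shift, on the internal randomness, and on the queries and answers of a terminating run. The answers depend on $\sigma$ only through the exposed signs, so the other signs remain independent and uniform. For a fixed vector $x_0$,

$$\mathcal E:=\bar\nu^2\|\hat u-u_\sigma\|^2=\Big\|x_0+\sum_{i\notin R}\sigma_im_if_i\Big\|^2 .$$

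Its conditional mean is at least $\mathcal V-\mathcal V_R$, and its law is unchanged if $x_0$ is also given an independent random sign. For independent signs and arbitrary vectors $x_i$,

$$\mathbb E\Big\|\sum_i\sigma_ix_i\Big\|^4=\Big(\sum_i\|x_i\|^2\Big)^2+2\sum_{i\ne j}\langle x_i,x_j\rangle^2\le3\Big(\sum_i\|x_i\|^2\Big)^2 .$$

By the Paley–Zygmund inequality, $\mathcal E>\mathcal V/4$ with conditional probability at least $1/12$ whenever $\mathcal V_R\le\mathcal V/2$. Hence the probability that the run terminates with both $\mathcal V_R\le\mathcal V/2$ and $\mathcal E\le\mathcal V/4$ is at most $11/12$.

For good $\sigma$, the algorithm terminates and meets its error guarantee. Markov's inequality and (5.2) therefore give

$$\frac1{12}\le\mathbb P(\sigma\text{ not good})+\frac{4\bar\nu^2\varepsilon^2}{\mathcal V}+\frac{2Ca^2W}{\mathcal V}\le\frac1{24}+\frac{2Ca^2W}{\mathcal V}.\qquad ∎$$

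*Proof of Theorem 5.3.* Set $\mathcal V_0:=384\bar\nu^2\varepsilon^2$. We apply Lemma 5.4 to two families.

*One direction and many levels.* Take all $f_i$ equal. Let $L$ be the largest level with

$$\delta_L^2\ge\max\{b_0^{-2},192\bar\nu^{-2}\}\,\mathcal V_0,$$

so that $\delta_L\asymp\varepsilon$. Put $\Sigma:=\sum_{\ell\le L}\delta_\ell^{\kappa-\bar\rho/2}$ and $a:=\mathcal V_0/(b_0\Sigma)$. On each level $\ell\le L$, use

$$n_\ell:=\big\lfloor b_0\delta_\ell^{\kappa+\bar\rho/2}/a\big\rfloor$$

cells of mass $a\delta_\ell^{-\bar\rho/2}$. Then (5.1) holds.

The argument of the floor is at least $b_0^2\delta_\ell^{2\kappa}/\mathcal V_0\ge1$. Hence $\mathcal V=\sum_\ell n_\ell a^2\delta_\ell^{-\bar\rho}$ lies in $[\mathcal V_0/2,\mathcal V_0]$. Chebyshev's inequality gives

$$\mathbb P(\sigma\text{ not good})\le\mathbb P(\|u_\sigma\|>\delta_L/2)\le\frac{4\mathcal V_0}{\bar\nu^2\delta_L^2}\le\frac1{48}.$$

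Lemma 5.4 yields $W\ge c\,\varepsilon^{-2}\Sigma^2$. This proves the claims for $U=\mathbb R$, and the cases $\bar\rho\le2\kappa$ in general.

*Many directions and one level.* Let $b_1:=\min\{b_0,\bar\nu/2\}$, and let $L$ be the largest level with $b_1^2\delta_L^{1+\kappa}\ge\mathcal V_0$. Use $n:=\lfloor\delta_L^{\kappa-1}\rfloor$ cells of level $L$ and mass $b_1\delta_L$, with orthonormal $f_i$. Then (5.1) holds with $a=b_1\delta_L^{1+\bar\rho/2}$.

Every $\sigma$ is good, because $|\langle f_i,u_\sigma\rangle|\le\delta_L/2$ and $\|u_\sigma\|^2\le n\delta_L^2/4\le1$. Moreover, $\mathcal V=nb_1^2\delta_L^2\ge\mathcal V_0/2$. Lemma 5.4 gives

$$W\ge c\,n\delta_L^{-\bar\rho}\ge c\,\delta_L^{\kappa-1-\bar\rho}\asymp\varepsilon^{-2-\frac{2(\bar\rho-2\kappa)}{1+\kappa}},$$

which settles the case $\bar\rho>2\kappa$. ∎

**Remark 5.5 (Scope of the lower bounds).** Theorem 5.3 is a worst-case statement over all hierarchies with the given accuracy and cost. It does not exclude faster methods that exploit further structure of a particular PDE, such as smooth dependence on the random parameters. The orthonormal directions of the second family are needed only when $\kappa<1$ and $\bar\rho>2\kappa$.

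## 6. Applications and extensions

### 6.1. The linear-quadratic model problem

Consider (2.1) with bounded $U_{\rm ad}$. An unconstrained problem reduces to this case, since $J(u^\star)\le J(0)$ implies $\|u^\star\|\le\|y_d\|_H/\sqrt\nu$.

Let $A_h^\omega$ be the finite element approximation of $A^\omega$ on a mesh of dyadic size $h\le1$. Assume that, for a random variable $C_0\ge1$,

$$\|A^\omega\|_{\mathcal L(U,H)}\le C_0(\omega),\qquad \|A^\omega-A_h^\omega\|_{\mathcal L(U,H)}\le C_0(\omega)h^\alpha .\tag{6.1}$$

The finite element assumptions of [17] imply (6.1) with $C_0\in L^q(\Omega)$ for all $q<\infty$, a condition that accommodates log-normal coefficients. We assume that the operations described in Section 2.1 cost $O(h^{-d})$.

**Corollary 6.1.** *Suppose that, for some $C_1\ge1$ and all $s\in(0,1]$,*

$$\mathbb P(|X^\star|\le s)\le C_1s,\qquad \mathbb P(0<\pm X^\star\le s,\ C_0\le C_1)\ge s/C_1 .\tag{6.2}$$

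*Then Algorithm 1 reaches root mean square error $\varepsilon$ with expected work*

*(i) $O(\mathcal W_{d/\alpha,1}(\varepsilon))$ if $C_0$ is bounded;*

*(ii) $O(\varepsilon^{-2})$ if $C_0$ has all moments and $d<2\alpha$.*

*In particular, for $\alpha=2$ the work is $O(\varepsilon^{-2})$ in dimensions $d=1,2,3$.*

*Proof.* Constants in this proof may depend on all the problem data. Assumption 2.1 holds with $K=CC_0^4$. Let $Q_h:=\frac12\|A_h^\omega u-y_d\|_H^2$ and $g_h:=(A_h^\omega)^*(A_h^\omega u-y_d)$. By (6.1),

$$|Q-Q_h|+\|\nabla Q-g_h\|\le CC_0^2h^\alpha\qquad\text{on }U_{\rm ad}.$$

In case (i), use on level $\ell$ the coarsest mesh with $C\|C_0\|_\infty^2h^\alpha\le\delta_\ell$. All assumptions then hold with $\rho=d/\alpha$, $\kappa=1$ and $M$ large enough.

In case (ii), choose $\alpha'<\alpha$ and $\kappa<1$ with $\rho:=d/\alpha'<2\kappa$. Use on level $\ell$ the coarsest mesh with $h^{\alpha'}\le\delta_\ell$. Assumption 2.2 follows from Markov's inequality applied to a high moment of $C_0$. For $s\le1$ and $k:=s^{-(1-\kappa)/2}$,

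$$\mathbb E\big[K\mathbf 1_{\{|X^\star|\le sK\}}\big]\le k\,\mathbb P(|X^\star|\le sk)+\mathbb E\big[K\mathbf 1_{\{K>k\}}\big]\le Cs^\kappa,$$

again because $K$ has all moments. For $s>1$, the left-hand side is at most $\mathbb E[K]$. This proves (4.1), and (4.2) follows from (6.2) for large $M$. In both cases we apply Theorem 5.2. ∎

For uniformly distributed parameters, (6.2) holds as soon as the quantile is a regular value.

**Proposition 6.2.** *Let $\Omega=[-1,1]^m$, $m\in\mathbb N\cup\{\infty\}$, with the uniform measure and the product topology, and let $C_0$ be bounded. Suppose that $X^\star$ and its partial derivatives are continuous, and that at every zero of $X^\star$ some partial derivative is nonzero. Then (6.2) holds.*

*Proof.* The zero set of $X^\star$ is compact. Cover it by finitely many basic open boxes, on each of which one derivative $\partial_jX^\star$ is bounded away from zero. Within such a box, each line in direction $j$ meets $\{|X^\star|\le s\}$ in a set of length $O(s)$. Outside the boxes, $|X^\star|$ is bounded away from zero. Fubini's theorem gives the first inequality.

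It follows that $X^\star$ is positive with probability $1-\tau$ and negative with probability $\tau$. The convex set $(-1,1)^m$ has full measure, so it contains points of both signs and hence a zero $\omega^0$. Choose $j$ with $\partial_jX^\star(\omega^0)\ne0$.

By continuity, there are $s_0>0$, a closed interval $I_0$ around $\omega_j^0$, and a neighbourhood $O$ of the other coordinates with two properties. First, $\partial_jX^\star$ is bounded on $I_0\times O$. Second, along each segment of $I_0\times O$ in direction $j$, the function $X^\star$ takes all values in $[-s_0,s_0]$. For $s\le s_0$, each such segment meets $\{0<\pm X^\star\le s\}$ in a set whose length is at least a fixed multiple of $s$. Since $O$ has positive measure, the second inequality follows for $s\le s_0$, and for all $s\le1$ after enlarging $C_1$. ∎

### 6.2. Nonconvex problems and other risk measures

For a nonlinear state equation, $Q(\cdot,\omega)$ is generally not convex. The upper bounds persist near a stationary point at which the weighted risk-neutral functional

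$$\mathcal L(u):=\frac{\bar\nu}2\|u\|^2+\mathbb E[\chi^\star Q(u)]$$

is locally strongly convex.

**Theorem 6.3 (Local complexity without convexity).** *Let Assumption 2.1 hold without the convexity requirement, and let Assumption 2.2 hold. Let $z^\star$ satisfy (2.3) and Assumption 4.1, and suppose that, for some $\mu>0$,*

$$\langle\nabla\mathcal L(u)-\nabla\mathcal L(u^\star),u-u^\star\rangle\ge\mu\|u-u^\star\|^2\qquad\forall u\in U_{\rm ad}.$$

*There is $r_0>0$, depending only on $M,\kappa,\mu$, such that Theorems 4.5 and 5.2 hold whenever $\operatorname{diam}U_{\rm ad}\le r_0$, with constants that also depend on $\mu$.*

*Proof.* Convexity of $Q$ was used only in Step 1 of Lemma 4.3. Without it, we write

$$\langle\bar G-G^\star,e\rangle=\langle\nabla\mathcal L(u)-\nabla\mathcal L(u^\star),v\rangle+\mathbb E[\Delta\langle\gamma,e\rangle].$$

The Lipschitz continuity of $\nabla Q$ gives $|\langle\gamma,e\rangle-(X-X^\star)|\le\frac12K\|v\|^2$. In place of (4.7), we obtain

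$$\langle\bar G-G^\star,e\rangle\ge\mu\|v\|^2+\Gamma-p\big(6\delta+\tfrac12\|v\|^2\big).$$

By (4.9) and Young's inequality, the right-hand side is at least

$$c(\|e\|^2+p^r)-C\delta^{1+\kappa}-C\|v\|^{2+2\kappa},$$

with constants depending only on $M,\kappa,\mu$. The last term is absorbed if $Cr_0^{2\kappa}\le c/2$. This proves (4.6), and the rest of the analysis is unchanged. ∎

To use Theorem 6.3 near a local minimizer, one intersects the admissible set with a small ball around an initial guess. The ball must contain $u^\star$.

**Remark 6.4 (Other risk measures).** The results apply to $Q-\xi$ for any bounded random variable $\xi$ independent of $\omega$. Assumption 4.1 then refers to $Q(u^\star)-\xi$. We have

$$\mathrm{CVaR}_\tau[Q-\xi]=\min_t\{t+\mathbb E[\tilde\phi(Q-t)]\},\qquad \tilde\phi(x):=\frac{\mathbb E[(x-\xi)_+]}{1-\tau},$$

so this covers the CVaR smoothed by a compactly supported kernel.

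If $0\le Q\le R$, it also covers every optimized certainty equivalent $\min_t\{t+\mathbb E[\phi(Q-t)]\}$ [4], where $\phi:\mathbb R\to\mathbb R$ is convex and nondecreasing with $1\in\partial\phi(0)$. Indeed, choose $\tau$ with $(1-\tau)\phi'_+(2R)<1$, and let $\xi\in[-2R,2R]$ have distribution function $(1-\tau)\phi'_+$ on $[-2R,2R)$. Then $\tilde\phi-\phi$ is constant on $[-2R,2R]$. The two convex functions of $t$ differ by this constant on $[-R,2R]$, and the one defined by $\phi$ has a minimizer in $[0,R]$. Their minima therefore differ by the same constant.

If $K$ is bounded and $\phi\in C^2$ with $\phi''>0$, as for the entropic risk, then $\xi$ has a density bounded above and away from zero on $(-2R,2R)$. Assumption 4.1 then holds with $\kappa=1$, whatever the law of $Q(u^\star)$.

## 7. Conclusions

We have determined the worst-case complexity of minimizing the unsmoothed CVaR from a hierarchy of discretizations. It is $\Theta(\mathcal W_{\rho,\kappa}(\varepsilon))$ in general, and $\Theta(\mathcal W_{\rho+\kappa,\kappa}(\varepsilon))$ when the nodes of each level are fixed in advance. If the optimal quantity of interest has a bounded, nondegenerate density at its quantile and the data are bounded, the constrained risk-averse problem has the same complexity as the MLMC computation of one mean. For the rates of linear finite elements in two and three dimensions, attaining this in the worst case requires adaptive sampling.

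Our results are theoretical, and the parameters of Algorithm 1 depend on problem constants. A self-tuning version and a numerical study remain to be developed. Other open questions concern general spectral risk measures, and the use of parametric smoothness to improve on the Monte Carlo rate.
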